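\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dem}{\noindent\underline{\bf Proof:} }
\newcommand{\rem}{\noindent\underline{\bf Remark:} }
\newcommand{\fin}{\hfill$\bullet$\par\medskip}

\begin{document}

\title{Berezin transforms and Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\def\thefootnote{\relax}
\footnote{\hskip-0.6cm{\it AMS mathematical classification\/}: 32M15, 32A36, 53D50, 14M17.}}

\begin{center}
{\bf Abstract}
\end{center}

A Hilbert space of square integrable holomorphic sections on a complex manifold $X$ defines an averaging operator on the functions of $X$, its Berezin transform (the definition is recalled in the first section). On a Hermitian symmetric space this operator commutes with the Laplacian, and its spectrum is known \cite{berezin,uu,zhang}. The converse problem is to decide whether this commutation can happen anywhere else.

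M.~Engli\v{s} studied the problem for plane domains, where commutation forces constant curvature \cite{englis}. T.~Nomura solved it for homogeneous Siegel domains, where it forces symmetry \cite{nomura}. The first result is limited to dimension one, and the second starts from a transitive group. Here I solve the problem in every dimension, without any group and without assuming that $X$ is compact or complete. The metric defining the Laplacian is not supposed to be related to the Hilbert space.

\begin{theo}\label{main}
Let $B$ be the Berezin transform of a space of sections whose Kodaira map is an immersion, $g$ the metric induced by this map and $m$ the Bergman measure. Let $\gamma$ be any K\"ahler metric on $X$. Then $B$ commutes with the Laplacian of $\gamma$ if and only if $g$ is locally symmetric, $\gamma$ is parallel for $g$, and $m$ is a constant multiple of the volume of $\gamma$.
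\end{theo}

The proof, given in the second section, is local. The third section identifies $X$ globally when it is compact or is a weighted bounded domain. For compact $X$, I also show by a separate argument that commutation with any elliptic operator of order two makes $X$ a flag manifold. The last section concerns the transforms $B_k$ attached to the powers of a positive line bundle. If one of them commutes with the Laplacian, or with infinitely many others, the manifold is symmetric of compact type. They commute with the Laplacian up to $o(k^{-3})$ exactly when it is locally symmetric.

\section{Berezin transforms and the diastasis}

Let $X$ be a connected complex manifold of dimension $n\geq1$, $L$ a holomorphic line bundle with a smooth Hermitian metric, and $\nu$ a smooth positive volume form. Let $H$ be a closed space of square integrable holomorphic sections of $L$, without base point, and $(s_i)$ an orthonormal basis of $H$. In local frames I write $K(x,y)=\sum s_i(x)\overline{s_i(y)}$, and $K$ alone for the values on the diagonal. Put
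$$r(x,y)=\frac{|K(x,y)|^2}{K(x,x)K(y,y)},\qquad m=\Big(\sum\|s_i(x)\|^2\Big)\nu .$$
The function $r$ is symmetric and real analytic on $X\times X$, and $m$ is called the Bergman measure.

\begin{defi}[Berezin transform]
The Berezin transform of $H$ is the operator
$$Bf(y)=\int_X r(x,y)f(x)\,dm(x).$$
It commutes with a differential operator $P$ if $BPf=PBf$ for every smooth function $f$ with compact support.
\end{defi}

If $P^\dagger$ is the formal transpose of $P$ for the measure $m$, commutation is equivalent to
\begin{equation}\label{kernel}
P_y\,r(x,y)=P^\dagger_x\,r(x,y).
\end{equation}

Let $\varphi:X\to\p H^*$ be the Kodaira map and $g_{i\bar j}=\partial_i\partial_{\bar j}\log K$ the pull-back of the Fubini--Study metric. In sections 2 and 3, I suppose that $\varphi$ is an immersion, so that $g$ is a real analytic K\"ahler metric. Near the diagonal, $D=-\log r$ is Calabi's diastasis of $g$. I will use the following classical facts.

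\begin{theo}[Bochner, Calabi \cite{calabi}]\label{calabi}
\begin{enumerate}
\item The diastasis of a real analytic K\"ahler metric is preserved by local holomorphic isometries, and is additive on products.
\item Each point $y$ is the origin of holomorphic coordinates $z$, unique up to a unitary map, in which $\Phi=D(\cdot,y)$ has the expansion
$$\Phi=|z|^2+\sum_{a,b\geq2}\Phi_{ab},$$
where $\Phi_{ab}$ has degree $a$ in $z$ and $b$ in $\bar z$.
\item On a simply connected real analytic K\"ahler manifold, a germ of holomorphic isometric immersion into a projective space of finite or countable dimension extends to the whole manifold. Two such immersions whose images span dense subspaces differ by a unitary map.
\end{enumerate}
\end{theo}

The coordinates in 2 are called Bochner coordinates. The Christoffel symbols vanish at their origin. Up to non-zero constants, $\Phi_{22}$ is the curvature tensor $R$ at $y$, and $\Phi_{32}$ and its conjugate $\Phi_{23}$ are the two components of $\nabla R$.

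These coordinates are also the derivatives of $D$ in its second variable:

\begin{lemm}\label{second}
Write both variables of $D$ in Bochner coordinates at $y$. Then
$$\partial_{\bar w_j}D(z,0)=-z_j,\qquad \partial_{w_i}D(z,0)=-\bar z_i .$$
\end{lemm}
\dem We have $D(z,w)=\Phi(z,\bar z)+\Phi(w,\bar w)-\Phi(z,\bar w)-\Phi(w,\bar z)$. The only part of $\Phi(z,\bar w)$ of degree at most one in $\bar w$ is $\sum z_j\bar w_j$. \fin

\section{Identifying the symmetric metric}

Let $\gamma$ be a smooth K\"ahler metric, $A^{i\bar j}$ its inverse and $\Delta=A^{i\bar j}\partial_i\partial_{\bar j}$ its Laplacian. Write $m=\rho\,\mathrm{vol}_\gamma$, and set
$$\sigma=A^{i\bar j}g_{i\bar j},\qquad V^i=A^{i\bar j}\partial_{\bar j}\log\rho,\qquad V=V^i\partial_i+\overline{V^i}\,\partial_{\bar i}.$$
Near the diagonal, define
$$e(x,y)=A^{i\bar j}(x)\,\partial_{x_i}D\,\partial_{\bar x_j}D,\qquad E(x,y)=e(x,y)-e(y,x).$$
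Thus $E$ compares the lengths of the two partial gradients of $D$. By lemma \ref{second}, in Bochner coordinates at $y$,
\begin{equation}\label{E}
E(z,y)=A^{i\bar j}(z)\,\partial_i\Phi\,\partial_{\bar j}\Phi-A^{i\bar j}(0)\,\bar z_i z_j .
\end{equation}
The Taylor series of $\partial_i\Phi$ lies in the ideal generated by the $\bar z_l$, and that of $\partial_{\bar j}\Phi$ in the ideal generated by the $z_l$. So the Taylor series of $E(\cdot,y)$ has no purely holomorphic or purely antiholomorphic term.

The first step is to separate $E$ from the terms coming from the measure.

\begin{prop}\label{eikonal}
If $B$ commutes with $\Delta$, then $E=0$ near the diagonal, and $V^i=-g^{i\bar j}\partial_{\bar j}\sigma$.
\end{prop}
\dem Since $\gamma$ is K\"ahler, $\Delta$ is symmetric for $\mathrm{vol}_\gamma$, and (\ref{kernel}) reads
$$\rho(x)\Delta_yr=\Delta_x(\rho r).$$
As $D(\cdot,y)$ is a potential of $g$, we have $\Delta_xr=r\,(e(x,y)-\sigma(x))$, and similarly in $y$. Dividing by $\rho r$ gives
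$$E(x,y)=\sigma(x)-\sigma(y)+V_xD(x,y)-\frac{\Delta\rho}{\rho}(x).$$
The first derivatives of $D$ vanish on the diagonal. Setting $x=y$ therefore shows that $\Delta\rho=0$, and we are left with
\begin{equation}\label{star}
E(x,y)=\sigma(x)-\sigma(y)+V_xD(x,y).
\end{equation}

Exchange $x$ and $y$ and add the two equations. This yields $V_xD+V_yD=0$, so the local flow of $V$ preserves $D$. Since $g$ is the quadratic part of $D$ along the diagonal, $V$ is a Killing field for $g$. On the other hand, the terms of degree one of (\ref{star}) in Bochner coordinates give $V^i(0)=-\partial_{\bar i}\sigma(0)$. This is the formula for $V$, because $y$ is arbitrary. Thus $V$ is also a gradient for $g$, and $\nabla V$, being symmetric and skew, vanishes.

It follows that $V^i\partial_i$ is holomorphic and that $\sigma$ is pluriharmonic. Moreover
$$\partial_{\bar j}(V^i\partial_i\Phi)=V^ig_{i\bar j}=-\partial_{\bar j}\sigma,$$
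so $V^i\partial_i\Phi+\sigma$ is holomorphic. The right-hand side of (\ref{star}) is then pluriharmonic in $x$. Its Taylor series at $y$ has only pure terms, while that of the left-hand side has none. Hence this pluriharmonic function is zero. \fin

\begin{prop}\label{parallel}
If $E=0$ near the diagonal, then $\gamma$ is parallel for $g$.
\end{prop}
\dem Choose Bochner coordinates at $y$ in which $A(0)$ is diagonal, with entries $a_i>0$. The part of bidegree $(2,1)$ of (\ref{E}) is
$$\sum_{i,j,k}\partial_kA^{i\bar j}(0)\,z_k\bar z_iz_j=-\sum_{i,j,k}a_ia_j\,\partial_k\gamma_{j\bar i}(0)\,z_k\bar z_iz_j .$$
Its vanishing means that $a_j\,\partial_k\gamma_{j\bar i}+a_k\,\partial_j\gamma_{k\bar i}=0$ at the origin, for all $i,j,k$. The K\"ahler condition says that $\partial_k\gamma_{j\bar i}=\partial_j\gamma_{k\bar i}$. Since $a_j+a_k>0$, these derivatives are zero, and so are their conjugates. Therefore $\nabla\gamma=0$ at $y$. \fin

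\begin{lemm}\label{five}
If $\gamma=g$, then $E(z,y)=-\Phi_{32}-\Phi_{23}+O(|z|^6)$.
\end{lemm}
\dem Let $\Psi=\Phi-|z|^2$, which is $O(|z|^4)$. Then $g^{i\bar j}=\delta_{ij}-\partial_j\partial_{\bar i}\Psi+O(|z|^4)$, and (\ref{E}) becomes
$$E=\sum_i z_i\partial_i\Psi+\sum_j\bar z_j\partial_{\bar j}\Psi-\sum_{i,j}\bar z_iz_j\,\partial_j\partial_{\bar i}\Psi+O(|z|^6).$$
By Euler's identity, $\Phi_{ab}$ appears with the coefficient $a+b-ab$. This is $0$ in bidegree $(2,2)$, and $-1$ in bidegrees $(3,2)$ and $(2,3)$. \fin

We can now prove theorem \ref{main}. Suppose that $B$ commutes with $\Delta$. By the two propositions, $\gamma$ is parallel. Hence $\sigma$ is constant, $V=0$, and $\rho$ is constant. The eigenspaces of $\gamma$ with respect to $g$ are parallel complex subbundles. By de Rham's theorem, $g$ is locally a product of K\"ahler metrics $g_\alpha$, and $\gamma=\sum a_\alpha^{-1}g_\alpha$ for constants $a_\alpha>0$. As the diastasis is additive, $E=\sum a_\alpha E_\alpha$, where $E_\alpha$ is attached to the pair $(g_\alpha,g_\alpha)$. Taking $x$ and $y$ which differ in one factor only, we see that each $E_\alpha$ vanishes. By lemma \ref{five}, each $g_\alpha$ has parallel curvature, so $g$ is locally symmetric.

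Conversely, suppose that the three conditions hold. Then $\sigma$ is constant, and near the diagonal (\ref{kernel}) reduces to $E=0$. If $x$ and $y$ are close, the geodesic symmetry at their midpoint is a holomorphic isometry of $g$ which exchanges them. It preserves $D$, and it preserves the parallel tensor $\gamma$ because it does so at the midpoint. Hence $E(x,y)=0$. Both sides of (\ref{kernel}) are real analytic, so they agree on $X\times X$. \fin

\rem The K\"ahler condition on $\gamma$ cannot be dropped. On any flag manifold with invariant data, $B$ commutes with the Casimir operator, which is the Laplacian of an invariant Hermitian metric.

\section{Identification of $X$ with a homogeneous space}

I first show that, among compact manifolds, the flag manifolds of this remark are the only possible ones. The argument does not use the previous section.

\begin{theo}\label{flag}
Suppose that $X$ is compact and that $B$ commutes with an elliptic operator $P$ of order two with smooth real coefficients. Then $\varphi$ is an isomorphism onto a flag manifold which is an orbit of a compact subgroup of $U(H^*)$.
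\end{theo}

Let $Y=\varphi(X)$, and let $G\subset GL(H)$ be the algebraic group of elements whose transposes preserve $Y$. Its Lie algebra $\hat\g$ consists of the $a\in\End H$ whose transposes are tangent to the cone over $Y$. Equivalently, $(as)(x)=0$ whenever $s\in H$ vanishes to order two at $x$. Such an element defines a holomorphic vector field $\xi_a$ on $X$ by
$$(as)(x)=ds(\xi_a(x))\quad\mbox{whenever }s(x)=0 .$$
Put $\mathfrak p=\End H/\C$ and $\g=\hat\g/\C$.

Let $\A$ be the space spanned by the functions $e_{ij}=s_i\bar s_j/K$. They are linearly independent, because a function which is holomorphic in $x$, antiholomorphic in $y$ and zero on the diagonal is zero. So $\A$ identifies with $H\otimes\bar H$, and we give it the scalar product for which the $e_{ij}$ are orthonormal.

\begin{lemm}\label{tangent}
Suppose that a differential operator of order at most two preserves $\A$, and acts on it by $\Lambda\in\End H\otimes\overline{\End H}$. Then the class of $\Lambda$ in $\mathfrak p\otimes\bar{\mathfrak p}$ belongs to $\g\otimes\bar\g$.
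\end{lemm}
\dem Consider the expression $\Lambda(s\otimes\bar t)(x,y)$, where $s$ vanishes to order two at $x$ and $t$ vanishes at $y$. As $\varphi$ is an immersion, these conditions define holomorphic vector bundles on $X$. The expression is thus a holomorphic section of a vector bundle on $X\times\bar X$. For $x=y$ it is zero, since $s\bar t/K$ then vanishes to order three. It is therefore zero everywhere.

The linear forms $a\mapsto(as)(x)$ which occur here have $\hat\g$ as their common kernel. If $b$ is in the common kernel of the forms $b\mapsto(bt)(y)$, every point of $Y$ is an eigenline of the transpose of $b$. Since $Y$ is irreducible and spans $H^*$, such a $b$ is scalar. Hence
$$\Lambda\in\hat\g\otimes\overline{\End H}+\End H\otimes\C ,$$
and its class lies in $\g\otimes\bar{\mathfrak p}$. Exchanging the roles of $s$ and $t$, it also lies in $\mathfrak p\otimes\bar\g$. \fin

\noindent\underline{\bf Proof of theorem \ref{flag}:} We have $r(x,y)=\sum e_{ij}(x)\overline{e_{ij}(y)}$, so (\ref{kernel}) becomes
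$$\sum e_{ij}(x)\,\overline{Pe_{ij}(y)}=\sum P^\dagger e_{ij}(x)\,\overline{e_{ij}(y)} .$$
By linear independence, $P$ and $P^\dagger$ preserve $\A$, and act on it by adjoint endomorphisms $\Lambda$ and $\Lambda^*$.

Write the class of $\Lambda$ as $\sum a_\mu\otimes\bar b_\mu$, where the $a_\mu$ are independent in $\mathfrak p$, and so are the $b_\mu$. The class of $\Lambda^*$ is $\sum a_\mu^*\otimes\overline{b_\mu^*}$, with the same independence. Lemma \ref{tangent}, applied to $P$ and to $P^\dagger$, shows that $a_\mu$, $b_\mu$ and $a_\mu^*$ belong to $\g$.

Let $s$ and $t$ vanish at $x$. Terms of the form $a\otimes1$ or $1\otimes\bar b$ do not contribute to $\Lambda(s\otimes\bar t)(x,x)$, so that in a local frame
$$P(s\bar t)(x)=\sum_\mu ds(\xi_{a_\mu}(x))\,\overline{dt(\xi_{b_\mu}(x))}.$$
The left-hand side is the $(1,1)$ part of the symbol of $P$, evaluated on $ds$ and $dt$. By ellipticity this Hermitian form is definite. The fields $\xi_{a_\mu}$ therefore span $T_xX$ at every point.

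Let $G_1$ be the identity component of $G\cap G^*$. It is a self-adjoint algebraic group, hence reductive with maximal compact subgroup $G_1\cap U(H)$. Its Lie algebra contains the representatives of the $a_\mu$, so all its orbits in the irreducible variety $Y$ have dimension $n$. Thus $Y$ is a single projective orbit. It is a flag manifold, and the maximal compact subgroup is transitive on it. Finally the immersion $X\to Y$ is a covering, and $Y$ is simply connected. \fin

Since a simply connected compact locally symmetric space is symmetric, we obtain:

\begin{coro}\label{compact}
If $X$ is compact and $B$ commutes with the Laplacian of a K\"ahler metric, then $(X,g)$ is a Hermitian symmetric space of compact type.
\end{coro}

Here is the corresponding statement for domains.

\begin{prop}
Let $X\subset\C^n$ be a bounded domain, $\nu$ a smooth positive volume form of finite mass, and $H$ the space of all holomorphic functions in $L^2(\nu)$. Suppose that $B$ commutes with the Laplacian of a K\"ahler metric. Then $X$ is biholomorphic to an open subset of full measure in a bounded symmetric domain, and $g$ and $m$ are the restrictions of an invariant metric and an invariant measure.
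\end{prop}
\rem For the Lebesgue measure, domains with a locally symmetric Bergman metric are studied by Loi and Palmieri \cite{lp} and by Ebenfelt, Treuer and Xiao \cite{etx}. The use of Calabi's theorems to pass from local to global symmetry is familiar in that setting. I give an argument valid for every weight.

\medskip
\dem By theorem \ref{main}, $g$ is modelled on a simply connected Hermitian symmetric space $S$. Let $\mathcal G$ be the identity component of its group of holomorphic isometries. By theorem \ref{calabi}, a germ of $\varphi$ extends to $\psi:S\to\p H^*$, and each element of $\mathcal G$ acts on $\psi(S)$ through a unitary operator.

Consider the bounded operators on $H^*$ for which every $\psi(p)$, $p\in S$, is an eigenline. Their eigenvalues form a $\mathcal G$-invariant algebra $\mathcal M$ of bounded holomorphic functions on $S$. By analytic continuation, the transposes of the multiplications by the coordinates of $\C^n$ are such operators. They give a bounded map $F:S\to\C^n$ which extends the chosen local identification of $S$ with $X$. So $S$ has no flat or compact factor: it is a bounded symmetric domain.

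The algebra $\mathcal M$ separates the points of $S$. Indeed, at each point some translate of $F$ is a local isomorphism, so the set of points not separated from a given $p$ is discrete. It is stable under the circle of rotations about $p$, whose only fixed point is $p$, and so it equals $\{p\}$. In particular $\psi$ is injective. The developing map then descends to $\iota:X\to S$, with $\psi\circ\iota=\varphi$ and $F\circ\iota=\mathrm{id}$. We may thus regard $X$ as an open subset of $S$. By theorem \ref{main}, $m$ is the restriction to $X$ of an invariant measure.

For $f,f'\in H$, the function $f\bar f'/K$ extends to $S$ through $\psi$, and
$$\langle f,f'\rangle=\int_S \frac{f\bar f'}{K}\,dm .$$
As $\mathcal G$ acts unitarily, every translate $m'$ of $m$ satisfies the same identity. Fix $f\neq0$ and apply this to $uf$ and $vf$, with $u,v\in\mathcal M$. The finite measures $|f|^2m/K$ and $|f|^2m'/K$ give the same integral to every $u\bar v$. These bounded continuous functions include $1$, are closed under products and conjugation, and separate points. By the monotone class theorem the two measures are equal. The zeros of $f$ have volume zero, so $m'=m$. Thus $m$ is invariant on $S$, and $X$ has full measure. \fin

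\section{The polarized case}

Let now $X$ be compact, and let $L$ have positive curvature $\omega=i\gamma_{j\bar l}\,dz_j\wedge d\bar z_l$. Denote by $\Delta$ the Laplacian of $\gamma$. When $L^k$ has no base point, let $B_k$ be the Berezin transform of $H^0(X,L^k)$ for the volume $\omega^n$. No assumption is made on the Kodaira maps.

I recall the asymptotic behaviour of $B_k$. It follows from the description of the Szeg\H{o} kernel by Boutet de Monvel and Sj\"ostrand \cite{bms}; see Karabegov and Schlichenmaier \cite{ks}.

\begin{theo}[\cite{bms,ks}]\label{expansion}
The kernel of $B_k$ with respect to $\omega^n$ has an asymptotic expansion
$$k^ne^{-kD(x,y)}\sum_{j\geq0}k^{-j}b_j(x,y),$$
which may be differentiated. Here $D$ and the $b_j$ are smooth, and $b_0>0$ on the diagonal. The function $D$ is symmetric, is bounded below by a positive multiple of the squared distance, and has the formal diastasis of $\gamma$ as its Taylor series along the diagonal. For smooth $f$, we have $B_kf\sim\sum k^{-j}Q_jf$ in the $C^\infty$ topology. The $Q_j$ are differential operators, invariant under local holomorphic isometries, with $Q_0=1$ and $Q_1=\Delta$.
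\end{theo}

\begin{theo}\label{levels}
Let $k\geq1$ be such that $L^k$ has no base point. The following conditions are equivalent:
\begin{enumerate}
\item $B_k$ commutes with $B_l$ for infinitely many $l$.
\item $B_k$ commutes with $\Delta$.
\item $(X,\gamma)$ is a Hermitian symmetric space of compact type.
\end{enumerate}
\end{theo}
\dem For smooth $f$, the functions $l(B_lf-f)$ tend uniformly to $\Delta f$. The operator $B_k$ is continuous for the uniform norm and takes smooth values, so 1 implies 2.

Assume 2, and write $m=\rho\,\mathrm{vol}_\gamma$. Since $B_k$ is symmetric for $m$ and $B_k1=1$, integrating (\ref{kernel}) in $y$ is not even needed: the computation on the diagonal in proposition \ref{eikonal} does not use that $\varphi$ is an immersion, and gives $\Delta\rho=0$. So $\rho$ is constant. This means that $g=k\gamma$. Hence $\varphi$ is an immersion, and corollary \ref{compact} gives 3.

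Finally, under 3, the $B_l$ are invariant under the connected isometry group. Its representation on $L^2(X)$ is multiplicity free \cite{helgason}, so they all commute. \fin

\rem One value $l\neq k$ is not enough in 1. Let $X\subset\p^2$ be the Wiman sextic, a smooth curve of genus 10, with the Fubini--Study metric. It is invariant under the Valentiner group, which acts irreducibly on $S^3\C^3$. By Schur's lemma, Hermitian polynomials of bidegree at most $(3,3)$ have the same averages on $X$ and on $\p^2$. Consequently $B_1$ and $B_2$ are self-adjoint for $\omega$, and act on the range $\A$ of $B_1$ as they do on $\p^2$. As $B_1$ vanishes on $\A^\perp$, they commute.

\medskip
Quotients of symmetric spaces appear when commutation is only asked asymptotically.

\begin{theo}
The metric $\gamma$ is locally symmetric if and only if
$$(B_k\Delta-\Delta B_k)f(y)=o(k^{-3})$$
for all smooth $f$ and all $y\in X$. In this case the commutator is $O(k^{-N})$ for every $N$.
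\end{theo}
\dem If $\gamma$ is locally symmetric, each $Q_j$ is locally an invariant differential operator on a symmetric space. Such operators commute with $\Delta$ \cite{helgason}, which gives the last assertion.

Suppose that $\nabla R\neq0$ at $y$. Choose coordinates which are Bochner coordinates at $y$ up to order six. By theorem \ref{expansion},
$$(B_k\Delta-\Delta B_k)f(y)\sim k^{n+2}\int e^{-kD(z,y)}\sum_{j\geq0}k^{-j}c_j(z)\,f(z)\,\omega^n ,$$
with smooth $c_j$ and $c_0=b_0E$. Lemma \ref{five} only involves Taylor coefficients, so it applies here and shows that $c_0$ has a non-zero term of degree five.

Give weight one to $z$ and $\bar z$, and weight two to $k^{-1}$. The lowest part $C(z,k^{-1})$ of the formal series $\sum k^{-j}c_j$ then has weight $w\leq5$. The polynomial $C(z,1)$ is non-zero and has degree at most $w$. It cannot be orthogonal to all polynomials of degree at most $w$ for the Gaussian measure. So there is a monomial $f_0$ in $z,\bar z$, of degree $d\leq w$, such that
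$$\int_{\C^n} C(z,1)f_0(z)e^{-|z|^2}\,dz\,d\bar z\neq0 .$$
Take for $f$ the product of $f_0$ with a cut-off function equal to $1$ near $y$. The substitution $z\mapsto z/\sqrt k$ shows that the commutator at $y$ is equivalent to a non-zero multiple of $k^{2-(w+d)/2}$. The exponent is at least $-3$, so the commutator is not $o(k^{-3})$. \fin

\begin{thebibliography}{99}

\bibitem{berezin} F.A. Berezin, Quantization in complex symmetric spaces, {\it Math. USSR Izv.} 9 (1975).

\bibitem{bms} L. Boutet de Monvel, J. Sj\"ostrand, Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}, {\it Ast\'erisque} 34--35 (1976).

\bibitem{calabi} E. Calabi, Isometric imbedding of complex manifolds, {\it Ann. of Math.} 58 (1953).

\bibitem{etx} P. Ebenfelt, J.N. Treuer, M. Xiao, A new strong rigidity phenomenon for the Bergman metric, arXiv:2608.15998.

\bibitem{englis} M. Engli\v{s}, Berezin transform and the Laplace--Beltrami operator, {\it Algebra i Analiz} 7 (1995).

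\bibitem{helgason} S. Helgason, {\it Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{ks} A.V. Karabegov, M. Schlichenmaier, Identification of Berezin--Toeplitz deformation quantization, {\it J. reine angew. Math.} 540 (2001).

\bibitem{lp} A. Loi, M. Palmieri, On the Bergman metric of symmetric spaces, arXiv:2601.15020.

\bibitem{nomura} T. Nomura, Berezin transforms and Laplace--Beltrami operators on homogeneous Siegel domains, {\it Differential Geom. Appl.} 15 (2001).

\bibitem{uu} A. Unterberger, H. Upmeier, The Berezin transform and invariant differential operators, {\it Comm. Math. Phys.} 164 (1994).

\bibitem{zhang} G. Zhang, Berezin transform on compact Hermitian symmetric spaces, {\it Manuscripta Math.} 97 (1998).

\end{thebibliography}

\end{document}
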